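\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Q{{\mathbf{Q}}}
\newcommand\F{{\mathbf{F}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{\varepsilon}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\den}{den}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Random walks with different directions]{Random walks with different directions: the optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponent, in every dimension $d\ge2$, for the return probability of a random walk whose $n$ steps are different unit vectors with random signs.

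In dimension 2 the largest possible probability is $n^{-\log_2(\log n\,\log\log n)+O(1)}$, which answers a question of Herdade and Vu. In dimension 3 it is $n^{-9/2+o(1)}$, as they conjectured.

For effectively $d$-dimensional walks with $d\ge5$ we obtain the exact order $n^{-d/2-d/(d-2)}$. For $d=4$ we obtain $n^{-4}$ up to a power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya \cite{Polya} showed that the simple random walk on $\Z^d$ is back at the origin at an even time $n$ with probability of order $n^{-d/2}$. Herdade and Vu \cite{HV} asked what happens when no step vector may be used twice. Let $V=\{v_1,\dots,v_n\}$ be a set of $n$ different unit vectors in $\R^d$, let $\eta_1,\dots,\eta_n$ be independent uniform signs, and put
$$S_V:=\eta_1v_1+\dots+\eta_nv_n,\qquad \rho(V):=\sup_x\P(S_V=x).$$
Following them, we call $V$ \emph{effectively $d$-dimensional} if every hyperplane contains at most $.99n$ of its vectors. They proved the following.

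\begin{theorem}[Herdade--Vu]\label{old}
If $V$ is effectively $d$-dimensional, then $\rho(V)$ is at most $n^{-d/2-d/(d-2)+o(1)}$ for $d\ge4$, at most $n^{-4+o(1)}$ for $d=3$, and at most $n^{-\omega(1)}$ for $d=2$.
\end{theorem}

They showed that the first exponent is best possible, and conjectured that the right exponent for $d=3$ is $9/2$. For $d=2$ their argument gives no rate for $\omega(1)$. Their examples have probability at least $n^{-C\log\log n}$, and they asked for the true order of the exponent. Near-optimal bounds have recently been proved for the additive energy of subsets of the sphere \cite{JW} and for the three-fold energy on convex curves \cite{CDW}, but we know of no improvement of Theorem \ref{old}.

We settle both questions and sharpen the bound in all the other dimensions.

\begin{theorem}\label{main1}
Let $V$ be a set of $n$ different unit vectors in $\R^d$, with $n$ large. If $d\ge4$, assume that $V$ is effectively $d$-dimensional.
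\begin{itemize}
\item For $d\ge5$, $\ \rho(V)\le C_d\,n^{-\frac d2-\frac d{d-2}}$.
\item For $d=4$, $\ \rho(V)\le n^{-4}(\log n)^{C}$.
\item For $d=3$, $\ \rho(V)\le n^{-9/2+o(1)}$.
\item For $d=2$, $\ \rho(V)\le n^{-\log_2(\log n\,\log\log n)+C}$.
\end{itemize}
Here $C$ is an absolute constant and $C_d$ depends only on $d$.
\end{theorem}

Lattice points on spheres, which also give the examples in \cite{HV}, show how close these bounds are to the truth.

\begin{theorem}\label{main2}
For each $d\ge2$ and all large $n$ there is an effectively $d$-dimensional set $V$ of $n$ different unit vectors in $\R^d$ such that
$$\P(S_V=0)\ \ge\ \begin{cases}
c_d\,n^{-\frac d2-\frac d{d-2}}&\text{if }d=3\text{ or }d\ge5,\\
c_4\,n^{-4}(\log\log n)^2&\text{if }d=4,\\
n^{-\log_2(\log n\,\log\log n)-C}&\text{if }d=2,
\end{cases}$$
where $c_d>0$.
\end{theorem}

In the plane the exponent therefore has order $\log\log n$, with leading constant $1/\log2$, and it is determined up to a bounded term. For $d=2,3$ one may also allow nonzero steps with $L$ different lengths and multiplicities at most $M$, as in \cite{HV}. By conditioning, the bounds then hold with $n/(LM)$ in place of $n$.

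The general plan is that of \cite{HV}. An inverse Littlewood--Offord theorem places most of $V$ in a small progression, and one shows that a small progression has few points on a sphere. In the plane the probability is superpolynomially small and the rank of the progression is unbounded, so both steps need new tools. In dimension 3 we avoid the incidence conjectures proposed in \cite{HV} by applying a known incidence bound to the whole progression. In higher dimensions we count integer points on ellipsoids uniformly in the coefficients.

Section \ref{lemmas} contains these tools, Section \ref{proofs} proves the two theorems, and Section \ref{open} lists what remains open. We write $X\ll Y$ for $X=O(Y)$, $e(t)$ for $e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Logarithms are natural unless a base is shown.

\section{The main lemmas}\label{lemmas}

By a \emph{GAP} (generalized arithmetic progression) of rank $r$ we mean a set
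$$Q=\{x_1a_1+\dots+x_ra_r:\ x_i\in\Z,\ |x_i|\le N_i\},$$
where $N_1\ge\dots\ge N_r$ are positive integers. It is \emph{proper} if these sums are distinct. We quote two results. The first is the optimal inverse theorem of Nguyen and Vu \cite{NV}.

\begin{theorem}\label{LO}
Let $0<\eps<1$ and $C>0$. If $V\subset\R^d$ has $n$ elements and $\rho(V)\ge n^{-C}$, then all but $\eps n$ elements of $V$ lie in a proper GAP $Q$ of rank $r=O_{C,\eps}(1)$ with $|Q|\ll_{C,\eps}\rho(V)^{-1}n^{-r/2}$.
\end{theorem}

The second is a special case of the point--variety incidence bound of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}.

\begin{theorem}\label{incidence}
Consider $m_1$ points and $m_2$ spheres in $\R^3$ such that no two of the points lie on $t$ common spheres. For every $\eps>0$, the number of incidences is $O_{t,\eps}(m_1^{4/5+\eps}m_2^{3/5}+m_1+m_2)$.
\end{theorem}

\subsection{Points on a circle}
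For a finite set $X\subset\Z^r$, let $\gen X$ be the group it generates. The \emph{rank} of $X$ is the rank of $\gen X$, and a \emph{basis} of $X$ is a maximal linearly independent subset. Define
$$\Delta(X):=\max\{[\gen X:\gen Y]:\ Y\text{ is a basis of }X\}.$$

\begin{lemma}\label{mono}
If $U\subset X$, then $\Delta(U)\le\Delta(X)$. If $U$ and $X$ have the same rank, then $\Delta(U)\le\Delta(X)/[\gen X:\gen U]$.
\end{lemma}

\begin{proof}
Extend a basis $Y'$ of $U$ to a basis $Y$ of $X$. Then $\gen U\cap\gen Y=\gen{Y'}$, so $\gen U/\gen{Y'}$ embeds in $\gen X/\gen Y$. If the ranks agree, then $Y=Y'$ and the indices multiply.
\end{proof}

The next theorem replaces the divisor bound of Chang \cite{Chang} used in \cite{HV}, which concerns a fixed rank. If $r=(\log D)^{o(1)}$, the choice $P=r^{-3}\log D$ gives $\log|X|\le(\log2+o(1))\log D/\log\log D$. This is the same bound as for the ordinary divisor function, and the separation of primes at $P$ follows the classical proof of that bound \cite{Ram}.

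\begin{theorem}\label{circle}
Let $X\subset\Z^r$ be finite and nonempty. Let $\ell:\Z^r\to\C$ be a homomorphism which is injective on $X$ and maps $X$ into the unit circle. If $D\ge\Delta(X)$ and $P\ge4$, then
$$\log|X|\le\frac{\log2}{\log P}\,\log D+O\Big(\frac{r^3P}{(\log P)^2}+r^3\log(r+\log D)\Big),$$
with an absolute implied constant.
\end{theorem}

\begin{proof}
Put $\ell'=\bar\ell$. We use only that $\ell$ is injective on $X$ and that $\ell(x)\ell'(x)=1$ for $x\in X$. These are polynomial equations and inequations over $\Q$ in the coefficients of $\ell$ and $\ell'$. By the Nullstellensatz we may assume that the coefficients lie in a number field $F$.

For a prime $p$, let $\Sigma_p$ be the set of embeddings $F\to\overline{\Q}_p$, where $|p|=1/p$. Let $\Sigma_\infty$ be the set of embeddings $F\to\C$. Write $|x|_\sigma=|\sigma\ell(x)|$ and $|x|'_\sigma=|\sigma\ell'(x)|$, so that $|x|_\sigma|x|'_\sigma=1$ on $X$. For $p$ prime, put $x,y\in X$ in the same \emph{$p$-class} if $|x|_\sigma=|y|_\sigma$ for all $\sigma\in\Sigma_p$. We shall pass to a single class at every prime, compensating for the loss in cardinality by a decrease in $\Delta$.

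\smallskip\noindent\emph{Step 1: there are few classes.}
Let $p$ be a prime or $\infty$. The bilinear forms $b_\sigma(x,y)=\sigma(\ell(x)\ell'(y))$, $\sigma\in\Sigma_p$, span a space of dimension at most $r^2$. Among them choose a basis $(b_\tau)_{\tau\in T_p}$ whose determinant has the largest absolute value. By Cramer's rule, every $b_\sigma$ is a combination of these forms with coefficients of absolute value at most 1. For $x,y\in X$ we have $|b_\sigma(x,y)|=|x|_\sigma/|y|_\sigma$. Hence
\begin{equation}\label{few}
\max_{\sigma\in\Sigma_p}\frac{|x|_\sigma}{|y|_\sigma}\le c_p\max_{\tau\in T_p}\frac{|x|_\tau}{|y|_\tau},
\end{equation}
where $c_p=1$ for a prime and $c_\infty=r^2$. In particular, a $p$-class is determined by the values $|x|_\tau$, $\tau\in T_p$.

Fix $\sigma\in\Sigma_p$ and put $X_x=\{z\in X:|z|_\sigma\le|x|_\sigma\}$. Let $x,y\in X$ satisfy $|y|_\sigma>|x|_\sigma$ if $p$ is prime, or $|y|_\sigma\ge2r|x|_\sigma$ if $p=\infty$. We claim that if $X_x$ and $X_y$ have the same rank, then $\Delta(X_y)\ge2\Delta(X_x)$. For a prime, $y\notin\gen{X_x}$ by the ultrametric inequality, and Lemma \ref{mono} applies. For $p=\infty$, expand $y$ in a basis of $X_x$ attaining $\Delta(X_x)$. Some coefficient has absolute value at least 2, and exchanging the corresponding vector for $y$ at least doubles the index.

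The rank lies between 1 and $r$, and $\Delta$ lies between 1 and $D$. So for a prime, $|\cdot|_\sigma$ takes at most $r+\log_2D$ values on $X$. For $p=\infty$, its values are covered by that many intervals $[t,2rt)$. Put
$$K=(r+\log_2D)^{r^2}.$$
By \eqref{few}, there are at most $K$ classes at each prime. Also, $X$ splits into at most $K$ parts on each of which
\begin{equation}\label{arch}
|x|_\sigma\le2r^3|y|_\sigma\qquad\text{for all }x,y\text{ in the part and all }\sigma\in\Sigma_\infty.
\end{equation}

\smallskip\noindent\emph{Step 2: classes generate small groups.}
Suppose that $U\subset X$ meets more than one $p$-class, and choose $\sigma\in\Sigma_p$ such that $|\cdot|_\sigma$ is not constant on $U$. Let $U_2$ be the subset where it is maximal, and let $U_1=U\setminus U_2$. The group
$$\{x\in\gen U:\ |x|_\sigma<\textstyle\max_U|\cdot|_\sigma\}$$
is a proper subgroup of $\gen U$ containing $U_1$ and $p\gen U$. The same holds for $U_2$, with $|\cdot|'_\sigma$ in place of $|\cdot|_\sigma$. Thus, for $i=1,2$,
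\begin{equation}\label{split}
U_i\text{ has smaller rank than }U,\quad\text{or}\quad p\text{ divides }[\gen U:\gen{U_i}].
\end{equation}

Now let $U\subset X$ be any nonempty set. Let $G$ run over those $p$-classes of $U$ which have the same rank as $U$, and let $p^{\nu(G)}$ be the $p$-part of $[\gen U:\gen G]$. Put
$$Z(\theta)=\sum_G2^{-\theta\nu(G)}.$$
By \eqref{split} and induction on the number of classes, $Z(1)\le1$.

If $\nu(G)\le j$, then $mp^j\gen U\subset\gen G$ for some $m$ prime to $p$. The value of $|\cdot|_\tau$ on $G$ therefore lies in $[p^{-j}a,a]$, where $a=\max_U|\cdot|_\tau$. Vectors whose values lie in different cosets of $p^\Z$ are linearly independent over $\Q$, so at most $r$ cosets occur. Hence at most $(r(j+1))^{r^2}$ classes have $\nu(G)\le j$. For $0<\theta\le1$ we have $\sum_{j\ge0}(j+1)^m2^{-\theta j}\le m!\,(2/\theta)^{m+1}$, and so
$$Z(\theta)\le(2r^3/\theta)^{r^2+1}.$$
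For $1/2\le\theta\le1$, H\"older's inequality also gives
$$Z(\theta)\le Z(1)^{2\theta-1}Z(1/2)^{2-2\theta}\le\exp(O(r^3(1-\theta))).$$

For $p\le P$ put $\theta_p=\log p/\log P$. We have shown that $Z(\theta_p)\le z_p$, where $z_p\ge1$ is independent of $U$ and satisfies $\log z_p\ll r^3\log P$ for $p<\sqrt P$ and $\log z_p\ll r^3(1-\theta_p)$ otherwise. Chebyshev's bound gives $\sum_{p\le P}\log(P/p)=\int_2^P\pi(t)\,dt/t\ll P/\log P$. Therefore
\begin{equation}\label{zp}
\sum_{p\le P}\log z_p\ll r^3P/(\log P)^2.
\end{equation}

\smallskip\noindent\emph{Step 3: descent.}
Let $\beta=\log2/\log P$, so that $p^\beta=2^{\theta_p}$. Give a nonempty $U\subset X$ the weight $|U|\Delta(U)^{-\beta}$. Starting from $U=X$, we treat the primes $p\le P$ in turn.

If the $p$-classes of smaller rank contain at least $|U|/P$ elements in total, replace $U$ by the largest of them. The rank drops, and the weight falls by a factor of at most $PK$. Otherwise some class $G$ of full rank satisfies
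$$|G|\,p^{\beta\nu(G)}\ge(1-1/P)|U|/z_p,$$
and we replace $U$ by $G$. By Lemma \ref{mono}, the weight falls by a factor of at most $z_p/(1-1/P)$.

Next, as long as $U$ meets two $p$-classes for some $p>P$, replace it by the larger of $U_1$ and $U_2$. By \eqref{split}, either the rank drops and the weight falls by a factor of at most 2, or $\Delta$ falls by a factor of at least $p$. In the second case the weight does not fall, because $p^\beta>2$.

The rank drops fewer than $r$ times. We end with a set $U$ which lies in one $p$-class for every prime $p$ and satisfies
\begin{equation}\label{descent}
|X|D^{-\beta}\ll(PK)^r\,|U|\prod_{p\le P}z_p.
\end{equation}

Take a subset $U'\subset U$ of size at least $|U|/K$ on which \eqref{arch} holds, and fix $y\in U'$. The numbers $\ell(x)/\ell(y)$, $x\in U'$, are distinct algebraic integers. A nonzero algebraic integer has a conjugate of modulus at least 1. So, for the seminorm $\max_{\sigma\in\Sigma_\infty}|x|_\sigma/|y|_\sigma$ on $\R^r$, the points of $U'$ are 1-separated and lie in the ball of radius $2r^3$. Comparing volumes modulo the kernel of the seminorm gives $|U'|\le(4r^3+1)^r$. The theorem now follows from \eqref{zp} and \eqref{descent}.
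\end{proof}

Parts (a) and (b) of the following corollary are essentially in \cite{HV}. For (c), the idea of combining Theorem \ref{incidence} with the scarcity of points on circles was used by Benatar and Maffucci \cite{BM} for lattice points on a sphere.

\begin{corollary}\label{slices}
Let $Q\subset\R^d$ be a GAP of rank $r$, and let $\eps>0$. The following hold with constants depending only on $r$ and $\eps$.
\begin{itemize}
\item[(a)] Any circle contains $O(N_1^\eps)$ points of $Q$.
\item[(b)] If $r\ge2$, the unit sphere contains $O(N_1^\eps N_3\cdots N_r)$ points of $Q$.
\item[(c)] If $d=3$ and $Q$ is proper, the unit sphere contains $O(|Q|^{2/5+\eps})$ points of $Q$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Choose one coefficient vector $x$ for each point of $Q$ on the circle, and let $X\subset\Z^{r+1}$ consist of the vectors $(x,1)$. Projecting onto the plane of the circle, translating and rescaling, we obtain a map $\ell$ as in Theorem \ref{circle}. Comparing $X$ with a cube in Lemma \ref{mono} gives $\Delta(X)\le(r+1)!\,N_1^{r+1}$. Now take $P$ to be a large constant.

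(b) Fix $x_3,\dots,x_r$. The corresponding points lie in a plane, which meets the sphere in at most a circle. Apply (a).

(c) Assume that $|Q|$ is large, and let $m$ be the number of points in question. Every unit sphere centred in $Q$ contains at least $m$ points of $Q+Q$, and $|Q+Q|\le2^r|Q|$. The centres of the unit spheres through two given points lie on a circle. By (a), at most $|Q|^{\eps/2}$ of them are in $Q$.

Keep each sphere centred in $Q$ independently with probability $|Q|^{-\eps}$, and let $t=\lceil6/\eps\rceil$. A given pair of points lies on $t$ kept spheres with probability at most $|Q|^{-3}$. So we can keep at least $|Q|^{1-\eps}/2$ spheres in such a way that no pair of points of $Q+Q$ lies on $t$ of them. Theorem \ref{incidence} gives $m|Q|^{1-\eps}\ll|Q|^{7/5+\eps}$, and $\eps$ is arbitrary.
\end{proof}

\subsection{An inverse theorem for small probabilities}
Theorem \ref{LO} needs $\rho(V)\ge n^{-C}$, which fails in the plane. We use the following substitute. The first step of its proof is the Fourier argument of Hal\'asz \cite{Halasz} and Nguyen--Vu \cite{NV}. The use of a dissociated subset is also standard in this subject; compare \cite{TV}.

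\begin{theorem}\label{inverse}
Let $V$ be a set of $n$ nonzero complex numbers, with $n$ large, and suppose that $\rho=\rho(V)\ge\exp(-(\log n)^{3/2})$. Then there are $r\ge1$, a set $X\subset\Z^r$ with $|X|\ge n/2$, and a homomorphism $\ell:\Z^r\to\C$ mapping $X$ injectively into $V$, such that
$$\Delta(X)\le\rho^{-1}n^{-r/6}.$$
\end{theorem}

\begin{proof}
\emph{Step 1: a small sumset.}
Let $\mu$ be the Haar probability measure on the torus of homomorphisms $\xi:\gen V\to\R/\Z$. Replacing the signs by $0$--$1$ variables does not change $\rho$, so
$$\rho\le\int\prod_{v\in V}|\cos\pi\xi(v)|\,d\mu\le\int\exp\Big(-2\sum_{v\in V}\|\xi(v)\|^2\Big)d\mu.$$
Put $m=\log(2/\rho)$ and $E=\{\xi:\sum_v\|\xi(v)\|^2\le m\}$. Then $\mu(E)\ge\rho/2$. Let $\|x\|_E$ be the root mean square of $\|\xi(x)\|$ over $\xi\in E$. This function is even and subadditive, and $\sum_v\|v\|_E^2\le m$. Hence $A=\{v\in V:\|v\|_E^2\le2m/n\}$ has at least $n/2$ elements.

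Let $\mathcal S$ be the set of signed sums of at most $n^{1/3}$ elements of $A$, with repetitions allowed. For $x\in\mathcal S$ we have $\|x\|_E^2\le1/40$, so the mean of $\cos2\pi\xi(x)$ over $E$ is at least $1-2\pi^2/40>1/2$. Parseval's identity for the indicator of $E$ gives $|\mathcal S|\mu(E)^2/4\le\mu(E)$. Thus
$$|\mathcal S|\le T:=8/\rho.$$

\smallskip\noindent\emph{Step 2: a gap in the lengths of relations.}
Let $\{a_1,\dots,a_s\}$ be a maximal subset of $A$ with distinct subset sums. Then $s\le\log_2T\le(\log n)^2$, since otherwise $\lfloor\log_2T\rfloor+1$ of these elements would give more than $T$ members of $\mathcal S$. Define $\phi:\Z^s\to\C$ by $\phi(z)=\sum z_ia_i$. By maximality, every $a\in A$ equals $\phi(z_a)$ for some $z_a\in\{-1,0,1\}^s$.

Write $|z|_1=\sum|z_i|$. Let $W_t\subset\R^s$ be the span of $\{z\in\ker\phi:|z|_1\le t\}$, and let $r(t)$ be its codimension. Note that $\Z^s\cap W_t\subset\ker\phi$, so $r(t)\ge1$.

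Put $t_0=n^{1/5}$, and choose $r(t_0)$ standard basis vectors which are independent modulo $W_{t_0}$. Their integer combinations with coefficients in $[0,t_0/s]$ have distinct images in $\mathcal S$. So $(t_0/s)^{r(t_0)}\le T$, and $r(t_0)\ll(\log n)^{1/2}$. Since $r(t)$ is nonincreasing, there is $t=t_0(4s)^j$ with $0\le j\le r(t_0)$ such that
$$W_t=W_{4st}=:W.$$
Moreover $4st=n^{1/5+o(1)}\le n^{1/3}$.

\smallskip\noindent\emph{Step 3: the quotient lattice.}
Let $r=r(t)$, and let $\pi:\R^s\to\R^s/W$ be the projection. Identify the lattice $\pi(\Z^s)$ with $\Z^r$. Then $\phi=\ell\circ\pi$ for a homomorphism $\ell$. Let $X=\{\pi(z_a):a\in A\}$. This set is mapped bijectively onto $A$. Taking the $z_{a_i}$ to be the standard basis vectors, we also have $\gen X=\Z^r$.

Let $\Omega=\pi(\{y\in\R^s:|y|_1\le st\})$. A point of $\Omega\cap\Z^r$ has an integer preimage $y+w$ with $|y|_1\le st$ and $w\in W$. Expand $w$ in a basis of $W$ made of integer vectors of norm at most $t$, and discard the integer parts of the coefficients. This gives an integer preimage of norm at most $2st$. Hence $\ell(\Omega\cap\Z^r)\subset\mathcal S$. Also $\ell$ is injective on $\Omega\cap\Z^r$, because $W_{4st}=W$. Therefore $|\Omega\cap\Z^r|\le T$.

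Let $y_1,\dots,y_r$ be a basis of $X$ attaining $\Delta(X)$, and let $k=\lfloor t/r\rfloor\ge8n^{1/6}$. The parallelepiped $\{\sum c_iy_i:0\le c_i<k\}$ lies in $\Omega$ and contains exactly $k^r\Delta(X)$ lattice points. So $\Delta(X)\le Tk^{-r}\le\rho^{-1}n^{-r/6}$.
\end{proof}

\subsection{Points on an ellipsoid}
When $r=d\ge4$ we need to reduce the loss $N_1^\eps$ in Corollary \ref{slices}(b). The constants below must not depend on the quadratic form. For a related uniform bound with an $\eps$-loss, see \cite{Sardari}.

\begin{theorem}\label{ellipsoid}
Let $q$ be a positive definite real quadratic form in $d\ge4$ variables. Let $N_1\ge\dots\ge N_d\ge1$ be integers and $M=N_1\cdots N_d$. Put
$$X=\{x\in\Z^d:\ q(x)=1,\ |x_i|\le N_i\text{ for all }i\}.$$
Then $|X|\ll M^{1-2/d}$ if $d\ge5$, and $|X|\ll M^{1/2}(\log3M)^{O(1)}$ if $d=4$. The constants depend only on $d$.
\end{theorem}

We bound theta sums by a height function on the space of lattices, following Buterus, G\"otze, Hille and Margulis \cite{BGHM}. The mean value estimate is a variant of the system of inequalities of Eskin, Margulis and Mozes \cite{EMM}. We average over sublattices of $p$-power index, for a prime $p$ at which the form is nondegenerate, and this is what makes the estimate uniform.

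Let $\Lambda\subset\R^{2d}$ be a lattice with successive minima $\lambda_i$. Let $\Phi(\Lambda)$ be the maximum of $1/\covol(\Lambda\cap W)$ over the subspaces $W$ spanned by vectors of $\Lambda$. The zero subspace contributes 1. We use the following standard consequences of Minkowski's second theorem:
\begin{equation}\label{mink}
\Phi(\Lambda)\asymp\prod_i\max(1,\lambda_i^{-1})\asymp\#\{v\in\Lambda:|v|<1\},\qquad\sum_{v\in\Lambda}e^{-|v|^2}\ll\Phi(\Lambda).
\end{equation}
For such subspaces $W,W'$ we also have \cite[Lemma 5.6]{EMM}
\begin{equation}\label{submod}
\covol(\Lambda\cap W\cap W')\covol(\Lambda\cap(W+W'))\le\covol(\Lambda\cap W)\covol(\Lambda\cap W').
\end{equation}
Given an integer $d\times d$ matrix $A$, a vector $t=(t_1,\dots,t_d)$ of positive numbers and $\alpha\in\R$, define
$$\Lambda_t(\alpha)=\big\{\big(h_i/t_i,\ t_i(\alpha Ah-u)_i\big)_{i\le d}:\ h,u\in\Z^d\big\}.$$

\begin{lemma}\label{moment}
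Let $d\ge1$ and let $B$ be large. Suppose that the entries of $A$ are at most $B^C$ in absolute value, and that its leading principal minors are nonzero. If $B\ge t_1\ge\dots\ge t_d\ge1$, then
$$\int_0^1\Phi(\Lambda_t(\alpha))^{2/d}\,d\alpha\ll_{d,C}(\log B)^{O_d(1)}.$$
\end{lemma}

\begin{proof}
Choose a prime $p\nmid\det A$ between $(\log B)^{d+1}$ and $2(\log B)^{d+1}$. This is possible because the product of these primes exceeds $|\det A|$. For a lattice $\Lambda$ and a subspace $W$ of dimension $k$ spanned by vectors of $\Lambda$, put
$$\psi(W)=p^{-dk(2d-k)}/\covol(\Lambda\cap W).$$
Let $\Psi_k$ be the maximum of $\psi$ in dimension $k$, let $\Psi=\max_k\Psi_k$, and let $f(\Lambda)=\sum_{k=0}^{2d}\Psi_k^{2/d}$. Then $f$ and $\Phi^{2/d}$ agree up to a factor $p^{O(1)}$.

Call $W$ \emph{large} if $\psi(W)>p^{-d}\Psi$. For different $W,W'$ of the same dimension, \eqref{submod} gives
$$\psi(W\cap W')\psi(W+W')\ge p^{2d}\psi(W)\psi(W').$$
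So there is at most one large subspace of each dimension.

Now let $\Lambda=\Lambda_t(\alpha)$, where for the moment $t$ is any positive vector. For $0\le a<p$ put $\Lambda_a=\Lambda_{\sqrt p\,t}((\alpha+a)/p)$. Then $\sqrt p\,\Lambda_a$ is the sublattice of $\Lambda$ given by $u\equiv-aAh\pmod p$. Its image in $\Lambda/p\Lambda\cong\F_p^{2d}$ is a $d$-dimensional subspace $L_a$. Since $A$ is invertible modulo $p$, we have $L_a\cap L_{a'}=0$ for $a\ne a'$.

Let $W$ have dimension $k$, and let $\overline W$ be the image of $\Lambda\cap W$ in $\Lambda/p\Lambda$, which also has dimension $k$. Passing from $\Lambda$ to $\Lambda_a$ multiplies $\psi(W)$ by $p^{x_a}$, where
$$x_a=\dim(\overline W\cap L_a)-k/2.$$
We have $x_a\le d/2$, and $x_a+x_{a'}\le0$ for $a\ne a'$. If some $x_a$ is positive, it is at least $1/2$, and all the others are at most $-1/2$. In every case the mean of $p^{2x_a/d}$ over $a$ is at most $1+p^{-1/d}$. We use this for the large subspaces. For any other $W$, the new value of $\psi(W)^{2/d}$ is at most $f(\Lambda)/p$. Summing over $k$, we get
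$$\frac1p\sum_af(\Lambda_a)\le\big(1+(2d+2)p^{-1/d}\big)f(\Lambda).$$
Hence $I(t)=\int_0^1f(\Lambda_t(\alpha))\,d\alpha$ satisfies $I(\sqrt p\,t)\le(1+O(1/\log B))I(t)$.

Return to the given $t$ and put $t'=t/t_d$. Applying the last inequality $O(\log B)$ times, we pass from $t'$ to a multiple of $t$ by a factor between $p^{-1/2}$ and 1. Such a factor changes $\Phi$ by at most $p^{O(1)}$. So
$$\int_0^1\Phi(\Lambda_t(\alpha))^{2/d}d\alpha\ll p^{O(1)}\int_0^1\Phi(\Lambda_{t'}(\alpha))^{2/d}d\alpha.$$
As $t'_d=1$, a vector of $\Lambda_{t'}(\alpha)$ of length less than 1 has $h_d=0$, and there are at most two choices for $u_d$ once $h$ is known. For $d=1$ this finishes the proof, by \eqref{mink}. For $d>1$ it shows that $\Phi(\Lambda_{t'}(\alpha))\ll\Phi(\Lambda'(\alpha))$, where $\Lambda'(\alpha)$ is formed from $t'_1,\dots,t'_{d-1}$ and the leading $(d-1)\times(d-1)$ block of $A$. Since $\Phi\ge1$ and $2/d<2/(d-1)$, we conclude by induction on $d$.
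\end{proof}

\begin{proof}[Proof of Theorem \ref{ellipsoid}]
Put $B=N_1$. We may assume that $B$ is large and $X$ is nonempty.

\smallskip\noindent\emph{Step 1: an integral form.}
The real symmetric matrices $A$ with $x^TAx=1$ for all $x\in X$ form an affine space, defined by linear equations with integer coefficients of size $O(B^2)$. By Cramer's rule it has an affine parametrization whose coefficients are rational numbers of height $B^{O(1)}$. The product of the leading principal minors is a polynomial of bounded degree in the parameters, and it is nonzero at $q$. So it is nonzero for some bounded integer values of the parameters.

After rescaling, we obtain a symmetric integer matrix $A$ with nonzero leading principal minors such that $x^TAx$ is constant on $X$. We may take its entries to have greatest common divisor 1. Their largest absolute value $H$ is at most $B^{O(1)}$.

Let $w(x)=\exp(-\pi\sum x_i^2/N_i^2)$ and $S(\alpha)=\sum_{x\in\Z^d}w(x)e(\alpha x^TAx)$. By orthogonality,
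$$|X|\ll\int_0^1|S(\alpha)|\,d\alpha.$$
Let $\Lambda(\alpha)$ be the lattice defined above for the matrix $2A$ and $t=(N_1,\dots,N_d)$, and put $\Phi(\alpha)=\Phi(\Lambda(\alpha))$. Expand $|S|^2$ as a sum over pairs $x+h,x$, and use $w(x+h)w(x)=w(h)^{1/2}w(x+h/2)^2$. Poisson summation in $x$ gives
\begin{equation}\label{weyl}
|S(\alpha)|^2\le M\sum_{v\in\Lambda(\alpha)}e^{-\pi|v|^2/2}\ll M\Phi(\alpha).
\end{equation}
For $d=4$ the theorem follows at once from Lemma \ref{moment}. From now on $d\ge5$.

\smallskip\noindent\emph{Step 2: uneven boxes and minor arcs.}
Fix a small $\delta=\delta(d)>0$. Since $(N_1N_2)^d/M^2=\prod_{i\ge3}(N_1N_2/N_i^2)\ge N_1/N_d$, we have
$$N_3\cdots N_d\le M^{1-2/d}(N_d/N_1)^{1/d}.$$
Write $q(x)=|\sum x_ia_i|^2$ for a basis $a_1,\dots,a_d$ of $\R^d$. If $N_d\le B^{1-\delta}$, Corollary \ref{slices}(b) now gives the result. So assume that $N_d>B^{1-\delta}$.

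By \eqref{weyl} and Lemma \ref{moment}, the $\alpha$ with $\Phi(\alpha)\le MB^{-\delta}$ contribute
$$\ll M^{1/2}(MB^{-\delta})^{1/2-2/d}(\log B)^{O(1)}\ll M^{1-2/d}.$$
Let $\mathfrak M$ be the set of the remaining $\alpha\in[0,1)$.

\smallskip\noindent\emph{Step 3: rational approximation.}
Let $\alpha\in\mathfrak M$, so that $\Phi(\alpha)\ge B^{d-O(\delta)}$. Every nonzero vector of $\Lambda(\alpha)$ has length at least $1/B$. As $A$ is symmetric, the standard symplectic form takes the integer value $h'\cdot u-h\cdot u'$ on the vectors given by $(h,u)$ and $(h',u')$. The vectors of length less than 1 therefore span an isotropic subspace, and $\lambda_{d+1}\ge1$. By \eqref{mink}, $\lambda_d\le B^{-1+O(\delta)}$. So there are $d$ independent pairs $(h,u)$ with
$$|h|\le B^{O(\delta)},\qquad|2\alpha Ah-u|\le B^{-2+O(\delta)}.$$
The $d$ vectors $h$ are themselves independent. Otherwise they would satisfy an integer relation with coefficients of size $B^{O(\delta)}$, and the same combination of the vectors $u$ would have length less than 1 and so would vanish.

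Multiply by the adjugate of the matrix with columns $h$. We find that there is $R=B^{c\delta}$, with $c=c(d)\ge d$, such that every $\alpha\in\mathfrak M$ admits an integer $1\le s\le R$ with
\begin{equation}\label{approx}
\|s\alpha A_{ij}\|\le\eta:=RB^{-2}\qquad\text{for all }i,j.
\end{equation}
We choose $\delta$ so that $R\le B^{1/20}$. Note that $M^{1-2/d}\ge B^{d-2}/R$.

\smallskip\noindent\emph{Step 4: the case $H\ge R^3$.}
We bound the measure of the set of $\alpha$ satisfying \eqref{approx}. It does not depend on $s$, so take $s=1$. One entry of $A$ is $\pm H$. Hence $\alpha$ is within $\eta/H$ of some $k/H$, and the point $kA/H$ of the torus $(\R/\Z)^{d^2}$ is within $2\eta$ of zero in the supremum norm.

The points $kA/H$ form a group of order $H$. Let $J$ be the set of its elements within $2\eta$ of zero. If $J$ has a nonzero element, then $\gg1/\eta$ multiples of that element are more than $4\eta$ apart from one another. The corresponding translates of $J$ are disjoint. Thus $|J|\ll1+\eta H$ in all cases.

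Summing over $s$, we see that $\mathfrak M$ has measure $\ll R\eta(\eta+1/H)\ll B^{-2}/R$. Since $|S|\ll B^d$, its contribution is $O(M^{1-2/d})$.

\smallskip\noindent\emph{Step 5: the case $H<R^3$.}
The number 1 is an integer combination of the entries of $A$ with coefficients $O(H)$. So \eqref{approx} gives $\|s\alpha\|\ll R^4B^{-2}$. Reducing the fraction, we can write $\alpha=a/s+z$ with $(a,s)=1$, $s\le R$ and $|z|\ll R^4B^{-2}$. Poisson summation in residue classes gives
$$S(\alpha)=s^{-d}\sum_{u\in\Z^d}G_u\,\hat g(u/s),\qquad G_u=\sum_{y\bmod s}e\Big(\frac{ay^TAy+u\cdot y}s\Big),$$
where $g(x)=w(x)e(zx^TAx)$.

Let $\kappa_1,\dots,\kappa_d$ be the elementary divisors of $2A$. Squaring $G_u$, we get
$$|G_u|^2\le s^d\,\#\{h\bmod s:2Ah\equiv0\}=s^d\prod_j\gcd(s,\kappa_j).$$
Let $D=\operatorname{diag}(N_1,\dots,N_d)$, and let $\mu_1,\dots,\mu_d$ be the eigenvalues of $DAD$. The Gaussian integral satisfies
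$$|\hat g(\xi)|=M\prod_j(1+4z^2\mu_j^2)^{-1/4}\exp\Big(-\frac{\pi\zeta_j^2}{1+4z^2\mu_j^2}\Big),$$
where $\zeta$ is an orthogonal image of $D\xi$. Here $|z\mu_j|\ll R^7$, and $|Du/s|\ge BR^{-2}|u|$. The exponential factors therefore have bounded sum over $u$. Writing $\den$ for the denominator of an element of $\Q/\Z$, we obtain
$$|S(a/s+z)|\ll M\prod_j\den(\kappa_ja/s)^{-1/2}(1+|z\mu_j|)^{-1/2}.$$

Multiplication by $\kappa_j$ is $\kappa_j$-to-one on $\Q/\Z$, and $\sum_{b\in\Q/\Z}\den(b)^{-d/2}$ converges because $d\ge5$. H\"older's inequality on $(\Q/\Z)\times\R$ now gives
$$\int_{\mathfrak M}|S|\ll M\prod_j\Big(\sum_{b\in\Q/\Z}\den(\kappa_jb)^{-d/2}\int_\R\frac{dz}{(1+|z\mu_j|)^{d/2}}\Big)^{1/d}\ll M\prod_j\Big(\frac{\kappa_j}{|\mu_j|}\Big)^{1/d}.$$
Finally, $\prod\kappa_j=2^d|\det A|$ and $\prod|\mu_j|=M^2|\det A|$. So the right side is $O(M^{1-2/d})$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

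Throughout this section $\rho=\rho(V)$.

\subsection{$d\ge4$: Upper bound}
Put $f(r)=r/2+r/(r-2)$. We may assume that $\rho\ge n^{-f(d)}$. By Theorem \ref{LO}, a proper GAP $Q$ of bounded rank $r$ contains at least $.995n$ elements of $V$, and
\begin{equation}\label{smallQ}
\rho\ll|Q|^{-1}n^{-r/2}.
\end{equation}
These elements span $\R^d$, so $r\ge d$. Corollary \ref{slices}(b) gives $n\le|Q|^{1-2/r+o(1)}$, and hence $\rho\le n^{-f(r)+o(1)}$. Since $f$ is strictly increasing on the integers $r\ge4$, we must have $r=d$ when $n$ is large.

The generators $a_i$ of $Q$ are then a basis of $\R^d$, and Theorem \ref{ellipsoid} applies to $q(x)=|\sum x_ia_i|^2$. It gives $|Q|\gg n^{d/(d-2)}$ for $d\ge5$. For $d=4$ it gives $|Q|\gg n^2(\log n)^{-O(1)}$, since $|Q|\le n^{O(1)}$. Substituting in \eqref{smallQ} proves the first two bounds.

\subsection{$d=3$: Upper bound}
We may assume that $\rho\ge n^{-5}$. Theorem \ref{LO} gives a proper GAP $Q$ of bounded rank $r$ which contains half of $V$ and satisfies \eqref{smallQ}. In particular $|Q|\ll n^5$.

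If $r\le2$, then $Q\cap V$ lies on a circle, which contradicts Corollary \ref{slices}(a) for large $n$. If $r=3$, part (b) gives $|Q|\ge n^{3-o(1)}$, so $\rho\le n^{-3-3/2+o(1)}$. If $r\ge4$, part (c) gives $|Q|\ge n^{5/2-o(1)}$, so $\rho\le n^{-5/2-2+o(1)}$. In both cases $\rho\le n^{-9/2+o(1)}$.

\subsection{$d=2$: Upper bound}
Identify $\R^2$ with $\C$ and put $L=\log n$. We must show that
\begin{equation}\label{goal}
\log(1/\rho)\ge\frac{L}{\log2}\log(L\log L)-O(L).
\end{equation}
As $1/\log2<2$, we may assume that $\log(1/\rho)\le2L\log L$. Theorem \ref{inverse} gives $X\subset\Z^r$ and $\ell$ such that $|X|\ge n/2$ and
\begin{equation}\label{rank}
\log\Delta(X)+rL/6\le\log(1/\rho).
\end{equation}
In particular $r\le12\log L$ and $\log\Delta(X)\le2L\log L$.

Apply Theorem \ref{circle} with $D=\Delta(X)$ and $P=r^{-3}L\log L$. Then $\log P=(1+o(1))\log L$, and the error term is $O(L/\log L)$. Multiplying by $\log P/\log2$, we get
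$$\log\Delta(X)\ge\frac{L}{\log2}\big(\log(L\log L)-3\log r\big)-O(L).$$
The quantity $r/6-3\log_2r$ is bounded below for $r\ge1$. So \eqref{rank} implies \eqref{goal}, and Theorem \ref{main1} is proved.

\subsection{Lower bounds}
Suppose that the sphere $|x|^2=N$ contains at least $n$ points of $\Z^d$. Let $m=n/2$ if $n$ is even, and $m=(n-3)/2$ if $n$ is odd. Choose a set $U$ of $m$ of these points with $U\cap(-U)=\emptyset$. Let $V=N^{-1/2}(U\cup(-U))$, together with three further unit vectors of sum zero if $n$ is odd.

Since $\E|S_U|^2=mN$, the sum $S_U$ lies in the ball of radius $\sqrt{2mN}$ with probability at least $1/2$. This ball has $O((nN)^{d/2})$ lattice points. By Cauchy--Schwarz,
\begin{equation}\label{lower}
\P(S_V=0)\ge\frac14\sum_x\P(S_U=x)^2\gg(nN)^{-d/2}.
\end{equation}
It remains to choose $N$.

For $d\ge3$, the ball $|x|^2\le Y$ has $\gg Y^{d/2}$ nonzero lattice points. By the pigeonhole principle we can take $N\ll n^{2/(d-2)}$, and \eqref{lower} is $\gg n^{-d/2-d/(d-2)}$.

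For $d=4$, let $N$ be an odd multiple of the product of the odd primes up to $\frac12\log n$. By Jacobi's formula the sphere has $8\sum_{k\mid N}k\gg N\log\log n$ lattice points. So we can take $N\asymp n/\log\log n$, and \eqref{lower} is $\gg n^{-4}(\log\log n)^2$.

For $d=2$, let $k=\lceil\log_2n\rceil$, and let $N$ be the product of the first $k$ primes congruent to 1 modulo 4. The circle has $4\cdot2^k$ lattice points. Each of the primes is $O(k\log k)$, so $N\le n^{\log_2(\log n\,\log\log n)+O(1)}$, as required.

Finally, these sets are effectively $d$-dimensional. For $d=2$, a line contains at most two of the points. For $d\ge3$, given a hyperplane, fix $d-3$ coordinates so that its equation is still nontrivial in the other three. Corollary \ref{slices}(a) then shows that it contains $O(N^{(d-3)/2+\eps})=o(n)$ points of $V$. This proves Theorem \ref{main2}.

\section{Open problems}\label{open}

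For $d\le4$, Theorems \ref{main1} and \ref{main2} do not give the probability up to a constant factor. They leave a factor $n^{O(1)}$ for $d=2$, a factor $n^{o(1)}$ for $d=3$, and a power of $\log n$ for $d=4$. In the last case we expect the lower bound to be the truth.

\begin{conjecture}
If $V\subset\R^4$ is an effectively $4$-dimensional set of $n$ different unit vectors, then $\rho(V)\ll n^{-4}(\log\log n)^2$.
\end{conjecture}

This would follow from the bound $|X|\ll M^{1/2}\log\log M$, for large $M$, in Theorem \ref{ellipsoid}.

Herdade and Vu proposed to reach the exponent $9/2$ through the estimate $|V+V+V|\ge n^{5/2-o(1)}$, for sets on the sphere with at most $n^{o(1)}$ points on any plane. We have proved neither this conjecture nor its point--sphere incidence version. Corollary \ref{slices}(c) gives the consequence for progressions that the random walk requires.

\end{document}
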